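\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\CB}{\mathrm{CB}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Common bases and partial decompositions]{The common basis complex and partial decompositions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A poset with a family of frames has a common basis complex and a poset of partial decompositions. Br\"uck, Piterman and Welker showed that the two are equivariantly homotopy equivalent whenever the frames have an extension property.

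We give a short proof of this theorem in its full generality. We define a relation between the two posets and contract the fibers of each of its projections by a single line of inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Rognes \cite{Rognes} described the layers of his rank filtration of the algebraic K-theory of a ring $R$ by means of the common basis complexes $\CB(R^n)$. A simplex of $\CB(R^n)$ is a set of non-zero proper summands of $R^n$, all spanned by subsets of one basis. This complex has dimension $2^n-3$.

Br\"uck, Piterman and Welker \cite{BPW} found a model of dimension $2n-3$. It is the poset $\PD(R^n)^*$ of non-empty subsets of decompositions of $R^n$ into non-zero proper free summands, ordered by refinement. Their main result, restated below as Theorem~\ref{thm:main}, concerns an arbitrary poset with a family of frames. For modules it gives the following.

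\begin{corollary}[\cite{BPW}]\label{cor:rings}
Let $R$ be a commutative ring over which finitely generated stably free modules are free. Then $\CB(R^n)$ and $\PD(R^n)^*$ have the same $\GL_n(R)$-homotopy type.
\end{corollary}

Rognes conjectured that $\CB(R^n)$ is $(2n-4)$-connected for local and for Euclidean rings. Miller, Patzt and Wilson \cite{MPW} proved this for fields. Br\"uck, Miller and Piterman \cite{BMP} recently gave Euclidean counterexamples, and the equivalence above is one step in their argument. Piterman, Shareshian and Welker \cite{PSW} proved an analogous equivalence for spherical buildings. For vector spaces, their work gives a second route to Corollary~\ref{cor:rings}, through an intermediate poset of flags and Levi spheres.

The proof of the general theorem in \cite{BPW} first extends the extension property from pairs to chains. It then constructs a map in each direction, each defined on a barycentric subdivision, and estimates both composites on second barycentric subdivisions.

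In this article, we replace these steps by one relation:
\begin{quote}
a simplex $\sigma$ is related to a partial decomposition $\delta$ if some meet of members of $\sigma$ lies below a member of $\delta$.
\end{quote}
The related pairs form a poset that projects to both sides. The fibers of the two projections are contracted in Eq.~\eqref{eq:p} and Eq.~\eqref{eq:q}, and Quillen's fiber theorem finishes the proof. No subdivision or induction is needed, and the extension property is applied once, to a pair.

The method of comparing two posets through a relation is Quillen's \cite[Section~1]{Qui78}, and the equivariant fiber theorem is due to Th\'evenaz and Webb \cite{TW}. From \cite{BPW} we take the two elementary observations behind Lemma~\ref{lem:two}, which we prove again. The first is that the minimal meets of a simplex form a partial decomposition (see Lemmas~4.2 and~4.4 there). The second is that the extension property should be applied to a subset of a frame (see the proof of Lemma~2.7 there). What we add is the relation and its two contractions.

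\section{Preliminaries and Statement of the Theorem}

The definitions in this section are those of \cite[Section~2]{BPW}.

\subsection{The complex and the poset}

Let $\S$ be a poset, possibly infinite. As usual, the join and the meet of a subset are its least upper bound and its greatest lower bound in $\S$, when these exist. If each set $A_i$ has a join $a_i$, then $\{a_i\}_i$ and $\bigcup_i A_i$ have the same upper bounds. So a join of joins is the join of the union, and likewise for meets.

For a finite set $\sigma\subseteq\S$, let $\Sigma(\sigma)$ be the set of all existing joins of non-empty subsets of $\sigma$, and let $\Cl(\sigma)$ be the set of all existing meets of such subsets. Both sets are finite and contain $\sigma$.

\begin{definition}
A \emph{frame} is a finite non-empty antichain $\tau\subseteq\S$ with the following property: if a non-empty subset of $\Sigma(\tau)$ has a lower bound in $\S$, then its meet exists and belongs to $\Sigma(\tau)$.
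\end{definition}

\begin{definition}
Let $\F$ be a non-empty set of frames.
\begin{itemize}
\item The \emph{common basis complex} $\CB(\S,\F)$ consists of the non-empty sets $\sigma$ with $\sigma\subseteq\Sigma(\tau)$ for some $\tau\in\F$. It is ordered by inclusion.
\item The poset $\PD(\S,\F)^*$ of \emph{partial decompositions} consists of the non-empty sets $\delta$ for which there is $\tau\in\F$ such that $\delta\subseteq\Sigma(\tau)$ and each element of $\tau$ lies below at most one element of $\delta$. Here $\delta\leq\delta'$ means that each element of $\delta$ lies below an element of $\delta'$.
\end{itemize}
\end{definition}

We abbreviate these posets to $\CB$ and $\PD^*$. By definition, $\F\subseteq\PD^*\subseteq\CB$ as sets, and both $\PD^*$ and $\CB$ are closed under passing to non-empty subsets.

\subsection{The extension property}

The following condition abstracts the fact that a basis of a subspace extends to a basis of any larger one.

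\begin{definition}
The set $\F$ satisfies \emph{(EP)} if $\delta\cup\delta'\in\CB$ whenever $\delta\leq\delta'$ in $\PD^*$.
\end{definition}

\subsection{Group actions and the theorem}

A $G$-poset is a poset on which a group $G$ acts by automorphisms, and topological terms refer to its order complex. Automorphisms preserve joins and meets. Hence, if $\S$ is a $G$-poset and $\F$ is $G$-invariant, then $\CB$ and $\PD^*$ are $G$-posets.

\begin{theorem}[{\cite[Theorem~2.9]{BPW}}]\label{thm:main}
For any group $G$, any $G$-poset $\S$ and any non-empty $G$-invariant set $\F$ of frames satisfying (EP), there is a $G$-homotopy equivalence between $\CB(\S,\F)$ and $\PD(\S,\F)^*$.
\end{theorem}

\section{Examples}\label{sec:examples}

The theorem applies to modules, matroids, spaces with forms and free groups \cite[Section~3]{BPW}. We recall the case of modules from there, since it gives Corollary~\ref{cor:rings} and will illustrate the proof.

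Let $R\neq0$ be as in Corollary~\ref{cor:rings} and let $n\geq2$. Let $\S$ be the poset of non-zero proper summands of $R^n$, and let $\F$ consist of the sets $\tau=\{Rb : b\in B\}$, where $B$ is a basis. The elements of $\Sigma(\tau)$ are the spans of the non-empty proper subsets of $B$. A non-zero intersection of such spans is again one, so $\tau$ is a frame. The resulting posets are $\CB(R^n)$ and $\PD(R^n)^*$.

To check (EP), let $\delta\leq\delta'$ and $N\in\delta'$. The members of $\delta$ inside $N$ have a direct sum, which is a free summand of $R^n$ and hence of $N$. A complement in $N$ is stably free and therefore free, so bases of these members together extend to a basis of $N$. Do this for every $N$, and add a basis of a free complement of $\bigoplus_{N\in\delta'}N$. The result is a common basis for $\delta\cup\delta'$.

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 2.4}}

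\subsection{Outline}

For $\sigma\subseteq\S$ and $\delta\in\PD^*$, write
\[
\sigma_{\leq\delta}=\{\,x\in\sigma : x\leq y\text{ for some }y\in\delta\,\}.
\]
The relation from the introduction is the $G$-poset
\[
\Z=\{\,(\sigma,\delta)\in\CB\times\PD^* : \Cl(\sigma)_{\leq\delta}\neq\emptyset\,\},
\]
with the product order. We show that both projections
\[
\CB\xleftarrow{\ p\ }\Z\xrightarrow{\ q\ }\PD^*
\]
are $G$-homotopy equivalences. The fiber over $\sigma$ contracts to $(\sigma,\min\Cl(\sigma))$, where $\min$ denotes the set of minimal elements. The fiber over $\delta$ contracts to $(\delta,\delta)$. In both cases, the main step is to discard the meets that do not lie below a member of the partial decomposition.

For example, in $\ZZ^4$ take
\[
\sigma=\{\gen{e_1,e_2},\gen{e_2,e_3},\gen{e_4}\},\qquad \delta=\{\gen{e_2,e_1+e_3}\}.
\]
Then $\sigma\cup\delta$ has no common basis, but $(\sigma,\delta)\in\Z$ because $\Cl(\sigma)_{\leq\delta}=\{\gen{e_2}\}$. This last set refines both $\delta$ and $\min\Cl(\sigma)=\{\gen{e_2},\gen{e_4}\}$, and it does have a common basis with $\delta$.

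\subsection{Detailed proof}

We use two standard facts, valid for arbitrary groups and posets. A \emph{$G$-map} is an order-preserving $G$-equivariant map, and $G_y$ is the stabilizer of $y$.

First, two $G$-maps $f,g\colon X\to Y$ with $f(x)\leq g(x)$ for all $x$ are $G$-homotopic (see \cite[1.3]{Qui78} and \cite{TW}). So a non-empty $G$-poset is $G$-contractible if a zigzag of such inequalities joins the identity to a constant map.

The second fact is the equivariant form of Quillen's fiber theorem.

\begin{theorem}[{\cite[Theorem~1]{TW}}]\label{thm:fiber}
Let $f\colon X\to Y$ be a $G$-map of $G$-posets. If the fiber $\{x\in X : f(x)\leq y\}$ is $G_y$-contractible for every $y\in Y$, then $f$ is a $G$-homotopy equivalence.
\end{theorem}

Fix $G$, $\S$ and $\F$ as in Theorem~\ref{thm:main}. The next lemma is the only place where the condition on meets in a frame and (EP) are used.

\begin{lemma}\label{lem:two}
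Let $\sigma\in\CB$ and $\delta\in\PD^*$. Then:
\begin{enumerate}
\item $\Cl(\sigma)\in\CB$ and $\min\Cl(\sigma)\in\PD^*$.
\item $\sigma_{\leq\delta}\cup\delta\in\CB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tau\in\F$ with $\sigma\subseteq\Sigma(\tau)$.

(1) Since $\tau$ is a frame, $\Cl(\sigma)\subseteq\Sigma(\tau)$. Suppose that an element of $\tau$ lies below $y,y'\in\min\Cl(\sigma)$. Then $y\wedge y'$ exists, and as a meet of meets it belongs to $\Cl(\sigma)$. Minimality gives $y=y\wedge y'=y'$.

(2) We may assume that $\sigma_{\leq\delta}\neq\emptyset$. Put $\nu=\tau_{\leq\delta}$. Each element of $\sigma_{\leq\delta}$ is a join of elements of $\tau$, which lie below it and hence belong to $\nu$. So $\sigma_{\leq\delta}\subseteq\Sigma(\nu)$. In particular $\nu$ is a non-empty subset of $\tau$, so $\nu\in\PD^*$. As $\nu\leq\delta$, (EP) provides $\tau'\in\F$ with $\nu\cup\delta\subseteq\Sigma(\tau')$. A join of joins is a join, so $\sigma_{\leq\delta}\subseteq\Sigma(\nu)\subseteq\Sigma(\tau')$ as well.
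\end{proof}

\begin{proposition}\label{prop:projections}
The projections $p$ and $q$ are $G$-homotopy equivalences.
\end{proposition}

\begin{proof}
We check the hypothesis of Theorem~\ref{thm:fiber}. The sets $\Cl(\sigma)$ and $\sigma_{\leq\delta}$ depend equivariantly on $\sigma$ and $\delta$, and they can only grow when $\sigma$ or $\delta$ increases. In particular, $\Z$ is upward closed in $\CB\times\PD^*$.

\emph{The fibers of $p$.} Fix $\sigma\in\CB$ and put $\mu=\min\Cl(\sigma)$. This set is fixed by $G_\sigma$, and $(\sigma,\mu)\in\Z$ by Lemma~\ref{lem:two}(1). For $(\sigma',\delta)\in\Z$ with $\sigma'\subseteq\sigma$, we have
\begin{equation}\label{eq:p}
(\sigma',\delta)\ \leq\ (\sigma,\delta)\ \geq\ (\sigma,\mu_{\leq\delta})\ \leq\ (\sigma,\mu).
\end{equation}
The second pair lies in $\Z$ by upward closure, so $\Cl(\sigma)_{\leq\delta}\neq\emptyset$. Every element of the finite set $\Cl(\sigma)$ lies above an element of $\mu$, so $\mu_{\leq\delta}\neq\emptyset$ too. Thus $\mu_{\leq\delta}$ is a partial decomposition contained in $\Cl(\sigma)$, and the third pair lies in $\Z$. As functions of $(\sigma',\delta)$, the four terms are therefore $G_\sigma$-maps from the fiber to itself. The first is the identity and the last is constant, so the fiber is $G_\sigma$-contractible.

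\emph{The fibers of $q$.} Fix $\delta\in\PD^*$ and note that $(\delta,\delta)\in\Z$. For $(\sigma,\delta')\in\Z$ with $\delta'\leq\delta$, we have
\begin{equation}\label{eq:q}
(\sigma,\delta')\leq(\Cl(\sigma),\delta)\geq(\Cl(\sigma)_{\leq\delta},\delta)\leq(\Cl(\sigma)_{\leq\delta}\cup\delta,\delta)\geq(\delta,\delta).
\end{equation}
The first coordinates of the three middle pairs contain $\Cl(\sigma)_{\leq\delta}$, which is non-empty because it contains $\Cl(\sigma)_{\leq\delta'}$. They belong to $\CB$ by Lemma~\ref{lem:two}, with part~(2) applied to $\Cl(\sigma)$. Hence these pairs lie in $\Z$. As functions of $(\sigma,\delta')$, the five terms are $G_\delta$-maps from the fiber to itself. Again the first is the identity and the last is constant, so the fiber is $G_\delta$-contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:projections}, a $G$-homotopy inverse of $p$ followed by $q$ is a $G$-homotopy equivalence from $\CB$ to $\PD^*$.
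\end{proof}

\begin{remark}
This is the same equivalence as in \cite{BPW}, up to $G$-homotopy. The $G$-map $m$ constructed there sends a chain $c$ in $\CB$ to a partial decomposition $m(c)\subseteq\Cl(\max c)$. So $c\mapsto(\max c,m(c))$ is a $G$-map to $\Z$. Its composite with $p$ is the standard equivalence $c\mapsto\max c$, and its composite with $q$ is $m$.
\end{remark}

\end{document}
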